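\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\Ha}{\mathcal H}
\newcommand{\B}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\br}{br}
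\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\gap}{gap}

\title{The size of the singular set of multiple valued Jacobi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a $Q$-valued Jacobi field on a minimal submanifold of dimension $m$ and codimension $k$. We show that the singular set of $N$ is countably $(m-2)$-rectifiable, and that it must have locally finite $(m-2)$-dimensional measure exactly when $\min\{m,k,Q\}\le2$. We also study its local Minkowski dimension. This is at most $m-2$ for $Q=2$, it is smaller than $m$ but may exceed $m-2$ for $Q=3$, and it may equal $m$ for every $Q\ge4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Where an area minimizing current is close to a plane of multiplicity $Q$, its sheets are approximated by a $Q$-valued function minimizing the Dirichlet energy. Almgren \cite{Alm} proved that such a function of $m$ variables is a superposition of harmonic functions outside a closed set of Hausdorff dimension at most $m-2$. For $m=2$ the singular points are isolated \cite[Theorem 0.12]{DLS}. For $m\ge3$ the singular set is countably $(m-2)$-rectifiable, by work of De Lellis, Marchese, Spadaro and Valtorta \cite{DMSV} and of Krummel and Wickramasekera \cite{KW}. The paper \cite{DMSV} also bounds the Minkowski content of the set where all $Q$ values coincide; see \cite{Zh} for an analogue for $\Z/2$ harmonic spinors.

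These results do not say how fast singular points of lower multiplicity can accumulate at those of higher multiplicity. When $m,Q\ge3$, they bound neither the measure nor the Minkowski dimension of the whole singular set. We address both questions in Stuvard's theory of multiple valued Jacobi fields \cite{St}, where the plane is replaced by a minimal submanifold and the Dirichlet energy by the second variation of area.

\subsection{Main results}

As in \cite{St}, let $\M\subset\R^d$ be a closed manifold of dimension $m+k$ and $\Sigma\subset\M$ a compact oriented minimal submanifold of dimension $m\ge2$, both of class $C^{3,\beta}$. For a $Q$-valued $W^{1,2}$ section $N=\sum_\ell\pt{N^\ell}$ of the normal bundle over an open set $\Omega\subset\Sigma$, put
\[
\Jac(N,\Omega)=\int_\Omega\sum_{\ell=1}^Q\big(|\nabla N^\ell|^2+\mathcal V(N^\ell)\big)\,d\Ha^m,\qquad \mathcal V(v)=-|A\cdot v|^2-\mathcal R(v,v).
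\]
Here $\nabla$ is the normal connection, $A$ the second fundamental form and $\mathcal R$ the partial Ricci tensor.

\begin{definition}
$N$ is a \emph{Jacobi $Q$-field} if it minimizes $\Jac$ for its boundary values. The \emph{branch set} $\br(N)$ consists of the points near which $N$ is not a sum of $Q$ classical Jacobi fields. A point is \emph{regular} if near it $N$ is such a sum, with any two summands identical or nowhere equal. The other points form the \emph{singular set} $\sing(N)\supset\br(N)$. The singular points where all $Q$ values coincide form $\sing_Q(N)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.7]{St}}]\label{t:St}
The singular set of a Jacobi $Q$-field is relatively closed and has Hausdorff dimension at most $m-2$. It is at most countable if $m=2$.
\end{theorem}

Rectifiability is stated as an expectation in \cite[Remark 1.8]{St}. Our first theorem confirms it and estimates the whole singular set. We write $\B_\rho(S)$ for the $\rho$-neighborhood of $S$ in $\Sigma$.

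\begin{theorem}[Size of the singular set]\label{t:A}
Let $N$ be a Jacobi $Q$-field in $\Omega$, and let $K\subset\Omega$ be compact.
\begin{itemize}
\item[$(i)$] $\sing(N)$ is countably $(m-2)$-rectifiable, and $\Ha^m(\B_\rho(\sing_Q(N)\cap K))\le C(N,K)\rho^2$.
\item[$(ii)$] If $\min\{m,k,Q\}\le2$, then $\Ha^{m-2}(\sing(N)\cap K)<\infty$. In particular, singular points are isolated when $m=2$.
\item[$(iii)$] If $Q=3$, the upper Minkowski dimension of $\sing(N)\cap K$ is smaller than $m$.
\end{itemize}
\end{theorem}

The ranges of $m,k,Q$ in $(ii)$ and of $Q$ in $(iii)$ cannot be extended upwards.

\begin{theorem}[Sharpness]\label{t:B}
Let $m,k,Q\ge3$. In each of the following cases there are a smooth metric on $\M=\T^m\times\T^k$, arbitrarily $C^\infty$-close to a flat one, for which $\Sigma=\T^m\times\{0\}$ is flat and totally geodesic, a Jacobi $Q$-field $N$ in an open set $\Omega\subset\Sigma$, and a compact set $K\subset\Omega$ with the stated property.
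\begin{itemize}
\item[$(i)$] Given $\theta<1/3$, the set $\br(N)\cap K$ has infinite $\Ha^{m-2}$ measure and lower Minkowski dimension at least $m-2+\theta$.
\item[$(ii)$] If $Q\ge4$, then $\Ha^m(\B_\rho(\br(N)\cap K))\ge|\log\rho|^{-C}$ for all small $\rho$. In particular, $\br(N)\cap K$ has Minkowski dimension $m$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{t:A} applies to Dirichlet minimizers, by taking flat tori. The metrics in Theorem \ref{t:B} are not real analytic, and we do not decide whether the measure is locally finite for analytic or flat metrics when $m,k,Q\ge3$. Nor do we find the optimal bound on the Minkowski dimension when $Q=3$ or $k=2$.
\end{remark}

For Theorem \ref{t:A}$(i)$ we follow the principle of \cite{NV,DMSV} that frequency pinching controls flatness. In place of the covering argument and the Reifenberg theorem we use an entropy computation along the heat flow. The identities behind it are classical \cite{BGL,GSV}, and entropy and Fisher information are used to bound measures on thin sets in \cite{DGPR}. The case $m=2$ follows the induction over branched covers of \cite[Chapter 5]{DLS}. For $k=2$ we average over a family of competitors and obtain a Hardy inequality for the logarithm of the discriminant. Part $(iii)$ uses the counting of subcubes of Logunov and Malinnikova \cite{LM}.

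The examples solve a first order system, which makes them minimizers as in \cite{LPZ}. They contain many small necks. Two-valued harmonic functions branched along ellipses, due to Donaldson and Yan, are glued in at zeros of harmonic $1$-forms in \cite{Yan}; see also the examples in \cite{CH}. Our necks come from the thin obstacle problem, whose link with two-valued harmonic functions is discussed in \cite{FS}. From a distance a neck looks like a point charge. With many such charges we can prescribe, approximately, the difference between two nearby sheets.

Section \ref{s:prel} collects the facts taken from \cite{St} and introduces a frequency function. Sections \ref{s:rect}--\ref{s:three} prove Theorem \ref{t:A}. Sections \ref{s:tools} and \ref{s:ex}, which are independent of them, prove Theorem \ref{t:B}.

\section{Notation and preliminaries}\label{s:prel}

We use the notation of \cite{DLS}; in particular $\G$ is the distance between $Q$-points and $|N|=\G(N,Q\pt0)$. Quadratic expressions such as $\langle N,\nabla_XN\rangle$ are summed over the sheets. We call $N$ \emph{balanced} if $\sum_\ell N^\ell=0$. Geodesic balls are denoted by $\B_r(x)$ and Euclidean ones by $B_r(x)$. Local arguments use an orthonormal frame of the normal bundle and a chart in which the metric is Euclidean at the center and distances are distorted by a factor at most $2$.

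\subsection{Known results}

In references to \cite{St}, its introduction is counted as Section 1. Let $N$ be a Jacobi $Q$-field.

\begin{itemize}
\item[(P1)] A point is regular if and only if the number of distinct values of $N$ is constant near it \cite[Section 9]{St}.
\item[(P2)] The average of $N$ is a classical Jacobi field, and subtracting it leaves a Jacobi $Q$-field \cite[Lemma 8.4]{St}. If $N$ is the superposition of two $W^{1,2}$ multiple valued sections, both are clearly minimizing.
\item[(P3)] If $\Omega$ is connected and $N$ is balanced and nontrivial, its zero set is $\sing_Q(N)$ and has dimension at most $m-2$ \cite[Proposition 9.1]{St}. The same holds for Dirichlet minimizers.
\item[(P4)] For small $r$ and some $\gamma=\gamma(m,Q)>0$, by \cite[Theorem 6.1, Proposition 7.4]{St},
\[
\sup_{\B_{r/2}}|N|^2+r^{2\gamma}[N]^2_{C^{0,\gamma}(\B_{r/2})}+r^{2-m}\int_{\B_{r/2}}|\nabla N|^2\le Cr^{-m}\int_{\B_r}|N|^2 .
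\]
\item[(P5)] For compactly supported $C^1$ functions $\chi$ and vector fields $X$, by \cite[Propositions 7.2, 7.3]{St},
\begin{align*}
\Big|\int\chi|\nabla N|^2+\langle N,\nabla_{\nabla\chi}N\rangle\Big|&\le C\int|\chi||N|^2,\\
\Big|\int|\nabla N|^2\di X-2\langle\nabla N:\nabla N\cdot\nabla X\rangle\Big|&\le C\int|X||N||\nabla N|.
\end{align*}
\item[(P6)] Let $x_j\to x$, $r_j\to0$, and let $N_j$ be Jacobi $Q$-fields. If $u_j=N_j(x_j+r_j\,\cdot)$ is bounded in $L^2_{loc}$ of an open set, then it is bounded in $W^{1,2}_{loc}$. A subsequence converges locally uniformly to a local minimizer of the Dirichlet energy of the metric frozen at $x$.
\end{itemize}
The last fact is the argument of \cite[Theorem 8.8, Steps 1--4]{St}. Indeed, (P4) gives the bounds and the convergence, and the rescaled functionals differ from the Dirichlet energy by $o(1)\|\cdot\|^2_{W^{1,2}}$. A better competitor for the limit could then be joined to $u_j$ across a thin annulus by \cite[Proposition 5.1]{St}, contradicting minimality.

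\subsection{The frequency function}

Let $\Omega$ be connected and $N$ balanced and nontrivial. Given $x$, let $d$ be the distance from $x$, $Z=\nabla(d^2/2)$ and $\phi=(1-d^2/r^2)_+$. Define the following functions of $(x,r)$:
\begin{gather*}
\bH=r^{-m}\!\int\phi|N|^2,\qquad \bE=r^{-m}\!\int\phi\langle N,\nabla_ZN\rangle,\qquad \bD=\tfrac14r^{2-m}\!\int\phi^2|\nabla N|^2,\\
\bI=\frac\bD\bH,\qquad\kappa=\frac\bE\bH,\qquad W=r^2+\frac{r^{-m}}{\bH}\int\phi\,|\nabla_ZN-\kappa N|^2 .
\end{gather*}
Note that $\bH>0$ by (P3).

\begin{lemma}[Almost monotonicity]\label{l:freq}
There are geometric constants $C_0,r_0$ such that, if $r\le r_0$ and $\B_r(x)\Subset\Omega$, the function $\bJ=e^{C_0r^2}(1+\bI)$ satisfies
\[
r\partial_r\bJ\ge W,\qquad r\partial_r\log\bH=2\bI+O(r^2),\qquad \kappa=\bI+O(r^2).
\]
\end{lemma}

\begin{proof}
We have $r\partial_r\phi=-Z\phi$ and $\nabla Z=\mathrm{Id}+O(d^2)$. Integration by parts gives $r\partial_r\bH=2\bE+O(r^2\bH)$. Taking $\chi=\phi^2$ and $X=\phi^2Z$ in (P5) gives
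\[
\bD=\bE+O(r^2\bH),\qquad r\partial_r\bD=2r^{-m}\int\phi|\nabla_ZN|^2+O(r^2(\bD+\bH)).
\]
Hence $r\partial_r\bI=2(W-r^2)+O(r^2(1+\bI))$, and it suffices to take $C_0$ large.
\end{proof}

Put $M(x,r)=\sup_{\B_r(x)}|N|$. By (P4), $cM(x,r/2)^2\le\bH(x,r)\le CM(x,r)^2$. So for $s\le r/2$, $4r\le r_0$ and $\B_{4r}(x)\Subset\Omega$ we have, with constants independent of $N$,
\begin{equation}\label{e:doub}
\log\frac{M(x,r/2)}{M(x,s)}\le C\bJ(x,r)\log\frac rs,\qquad \bJ(x,r)\le C+C\log\frac{M(x,4r)}{M(x,r)} .
\end{equation}
By monotonicity and continuity, $\bJ$ is bounded for $x$ in a compact set and $r$ small. We call the resulting case of the first inequality the \emph{doubling property}.

\section{Rectifiability: the proof of Theorem \ref{t:A}$(i)$}\label{s:rect}

We may assume that $\Omega$ is connected and $N$ is balanced and nontrivial. Take a chart centered at $p\in\Omega$ and containing $\B_{20s_0}(p)\Subset\Omega$, where $20s_0\le r_0$. Let $S=\sing_Q(N)\cap\overline B_{s_0/32}$.

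\begin{lemma}[Pointwise flatness]\label{l:flat}
There are $r_1,\Lambda>0$ and a continuous $w\ge0$ on $S\times(0,\infty)$ with $\int_0^\infty w(x,s)\,ds/s\le\Lambda$ such that the following holds. For $z\in S$ and $r\le r_1$ there is an affine $(m-2)$-plane $L(z,r)$ with
\[
\dist(x,L(z,r))^2\le r^2R^\Lambda w(x,Rr)\qquad\text{whenever }x\in S,\ R\ge8(1+|x-z|/r).
\]
\end{lemma}

\begin{proof}
Let $u$ be the multiple of $N(z+r\,\cdot)$ with $\int_{B_1}|u|^2=1$. For $t\in\{0,1\}$ and $\xi\in\R^m$ put
\[
q_t(\xi)=\min_{a\in\R}\int_{B_1}|Du(y)\cdot(ty-\xi)-a\,u(y)|^2\,dy .
\]
Then $q_1$ is a nonnegative quadratic polynomial with quadratic part $q_0$. It has a minimum point $\xi_0$, and $q_1(\xi)\ge q_0(\xi-\xi_0)$.

We claim that the two largest eigenvalues of $q_0$ are at least $c>0$, if $r_1\le s_0/16$ is small. Otherwise, along a sequence with $r\to0$, there are orthonormal $\xi^1,\dots,\xi^{m-1}$ and numbers $a^i$ with $\|\partial_{\xi^i}u+a^iu\|_{L^2(B_1)}\to0$. By doubling and (P6), the $a^i$ are bounded and we can pass to a limit. This is a balanced nontrivial Dirichlet minimizer with $u(0)=Q\pt0$ and $\partial_{\xi^i}|u|^2=-2a^i|u|^2$ in $B_1$. It therefore vanishes on a hyperplane, contradicting (P3).

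Let $L_0$ be spanned by the remaining $m-2$ eigenvectors, and set $L(z,r)=z+r(\xi_0+L_0)$. Then $\dist(x,L(z,r))^2\le Cr^2q_1((x-z)/r)$.

Suppose first that $s=Rr\le s_0$. The weight $\phi$ of $(x,s)$ is at least $1/2$ on $B_r(z)$, and there
\[
|\nabla_ZN(y)-DN(y)\cdot(y-x)|\le Cs^2|\nabla N|+Cs|N| .
\]
Since $W\ge s^2$ and $\bI$ is bounded, doubling at $z$ gives
\[
\int_{B_r(z)}|DN\cdot(y-x)-\kappa(x,s)N|^2\le Cs^m\bH(x,s)W(x,s)\le CR^{C_1}W(x,s)\int_{B_r(z)}|N|^2 .
\]
Thus $\dist(x,L(z,r))^2\le Cr^2R^{C_1}W(x,Rr)$. If $Rr>s_0$, we apply this with the admissible value $s_0/r$ in place of $R$. So we may take $w=CW$ for $s\le s_0$ and $w=C(s_0/s)^{C_1}W(x,s_0)$ for $s>s_0$. Lemma \ref{l:freq} bounds its integral.
\end{proof}

\begin{lemma}[Packing estimate]\label{l:pack}
For $\rho<r_1$, a $\rho$-separated set $F\subset S$ has $n\le C\rho^{2-m}$ points.
\end{lemma}

\begin{proof}
Let $X$ be uniformly distributed on $F$, let $\xi$ be an independent standard Gaussian vector, and let $p_t$ be the density of $Y=X+\sqrt t\,\xi$. Direct differentiation gives
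\[
P:=-tD^2\log p_t(Y)=\mathrm{Id}-t^{-1}\mathrm{Cov}(X\,|\,Y).
\]
Put $\mathcal S(t)=-\int p_t\log p_t$ and $j(t)=t\int|\nabla p_t|^2/p_t=\E\operatorname{tr}P\in[0,m]$. Since $\partial_tp_t=\frac12\Delta p_t$, the classical formulas for the derivatives of entropy and Fisher information \cite[Chapter 5]{BGL} read
\[
t\mathcal S'=j/2,\qquad tj'=j-\E|P|^2 .
\]
Let $e$ be the sum of the two smallest eigenvalues of $t^{-1}\mathrm{Cov}(X|Y)$. Then $|P|^2\ge2-2e$. Moreover $te\le\E[\dist(X,L)^2\,|\,Y]$ for any affine $(m-2)$-plane $L$ depending on $Y$.

Choose $L=L(z,\sqrt t)$, where $z$ is a point of $F$ nearest to $Y$. As $|X-z|\le2\sqrt t|\xi|$, Lemma \ref{l:flat} applies with $R=8(1+2|\xi|)$. By Fubini's theorem,
\[
\int_0^{r_1^2}\E e\,\frac{dt}t\le\E\Big[R^\Lambda\int_0^\infty w(X,R\sqrt t)\frac{dt}t\Big]\le C .
\]
Integrating $j\ge2-2\E e+tj'$ against $dt/2t$, we get $\mathcal S(r_1^2)-\mathcal S(\rho^2)\ge\log\rho^{-2}-C$. On the other hand, $\mathcal S(r_1^2)\le C$ because the variance is bounded. Also $p_{\rho^2}\le C/(n\rho^m)$ because $F$ is separated, so $\mathcal S(\rho^2)\ge\log(n\rho^m)-C$. Hence $n\rho^m\le C\rho^2$.
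\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}$(i)$]
Lemma \ref{l:pack} gives the Minkowski estimate and $\Ha^{m-2}(S)<\infty$. Let $m\ge3$. Up to a null set, $S$ is a countable union of compact sets on each of which the restriction $\mu$ of $\Ha^{m-2}$ satisfies $\mu(B_r)\le C_\mu r^{m-2}$ for all balls. Put $\beta(z,r)^2=\inf_Lr^{-m}\int_{B_r(z)}\dist(x,L)^2d\mu$. Lemma \ref{l:flat} with $R=16$ yields
\[
\iint_0^{r_1}\beta(z,r)^2\frac{dr}r\,d\mu(z)\le CC_\mu\iint_0^{r_1}w(x,16r)\frac{dr}r\,d\mu(x)<\infty .
\]
A set of finite $\Ha^{m-2}$ measure with $\int_0^{r_1}\beta^2\,dr/r<\infty$ almost everywhere is rectifiable \cite{AT}. So $\sing_Q(N)$ is rectifiable. Near any other point, $N$ splits into two Jacobi fields with fewer values and disjoint supports, and we conclude by induction on $Q$.
\end{proof}

Since $\sing(N)=\sing_Q(N)$ for $Q\le2$, Theorem \ref{t:A}$(ii)$ follows in that case.

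\section{Isolated singularities in dimension $2$}

Let $m=2$ and $p\in\Omega$. Split $N$ near $p$ according to the distinct values of $N(p)$, and subtract the average of each piece. The case $m=2$ of Theorem \ref{t:A}$(ii)$ then follows from the next statement, applied to the trivial covering.

\begin{proposition}
Let $\tilde B$ be a connected finite covering of a small punctured disc about $p$, and let $d$ be the distance from $p$. Let $N$ be a $Q$-valued section over $\tilde B$ with finite energy and $|N|\le Cd^\gamma$ for some $\gamma>0$. Suppose that $N$ is a Jacobi $Q$-field on each relatively compact disc that projects injectively. Then $N$ is regular near the puncture.
\end{proposition}

\begin{proof}
We use induction on $Q$, and may assume $N$ balanced and nontrivial. It suffices to split $N$ near the puncture, on some finite covering, into at least two pieces with disjoint supports. Let $z$ be the complex coordinate of a chart centered at $p$.

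\textit{Step 1: blow-ups.} Lemma \ref{l:freq} holds at $p$ with integrals over $\tilde B$. Indeed, (P5) holds on $\tilde B$ by a partition of unity. Cutting off $\phi^2$ and $\phi^2Z$ at distance $\eps$ from $p$ costs at most $C\int_{d<2\eps}(\eps^{-1}|N||\nabla N|+|\nabla N|^2)\to0$. Thus $\bI(r)$ has a limit $\alpha\ge\gamma$, and $\bI(r)\ge\alpha-Cr^2$. For $h(r)=r^{-2\alpha}\bH(r)$ this gives
\begin{equation}\label{e:h}
h(s)\le e^{Cr^2}h(r)\qquad(s\le r).
\end{equation}
By (P6), any sequence $r_i\to0$ has a subsequence along which $u_i=N(r_i\,\cdot)/\sqrt{\bH(r_i)}$ converges locally uniformly on the covering of $\C\setminus\{0\}$. The limit $u$ is locally Dirichlet minimizing. By \eqref{e:h} no mass is lost at the puncture, so $\|u\|^2:=\int(1-|z|^2)_+|u|^2=1$.

Since $\int_0W\,dr/r<\infty$ and $\kappa\to\alpha$, the radial derivative of $|z|^{-\alpha}u_i$ tends to zero in $L^2_{loc}$. Hence $u$ is $\alpha$-homogeneous. Its singular set is countable and dilation invariant, hence empty. We replace $\tilde B$ once and for all by its $Q!$-fold covering, which makes the monodromy of every blow-up trivial. Then $z^\alpha$ is single valued, and every blow-up has the form
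\[
u=\sum_{j=1}^JQ_j\pt{f_j},\qquad f_j=\re(c_jz^\alpha),\quad c_j\in\C^k,
\]
with $f_j$ pairwise nowhere equal. As $u$ is balanced and nontrivial, $J\ge2$.

\textit{Step 2: the splitting persists.} Fix such $u$ and $r_i$. Let $10\eps$ be smaller than all $|f_j-f_{j'}|$ on $|z|=1$, and put $N_i=N/\sqrt{h(r_i)}$. It suffices to show that for some $i$
\[
\G(N_i(z),u(z))<\eps|z|^\alpha\qquad\text{for }0<|z|\le r_i .
\]
If not, let $s_i\le r_i$ be the largest radius at which this fails. Then $s_i/r_i\to0$. By \eqref{e:h}, a subsequence of $s_i^{-\alpha}N_i(s_i\,\cdot)$ converges to a multiple $u'$ of a blow-up, with $\|u'\|\le1$ and $\max_{|z|=1}\G(u',u)=\eps$. Let $\re(c_j'z^\alpha)$ be the average of the $Q_j$ sheets of $u'$ near $f_j$.

On $s_i<|z|<r_i$, the average $\zeta$ of the sheets of $N_i$ near $f_j$ is a classical Jacobi field with $|\zeta|\le C|z|^\alpha$. Interior estimates give $|\Delta\zeta|\le C|z|^{\alpha-1}$ for $2s_i\le|z|\le r_i/2$, where $\Delta$ is the Euclidean Laplacian. By Stokes' theorem, the integrals of $z^{-\alpha}\partial_z\zeta\,dz$ over $|z|=2s_i$ and $|z|=r_i/2$ differ by $O(r_i)$. They converge to the same nonzero multiple of $c_j'$ and of $c_j$, respectively. So $c'_j=c_j$ for all $j$. This implies $|u'|^2=|u|^2+\G(u',u)^2$, and hence $\|u'\|>1$, a contradiction.
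\end{proof}

\section{Finite measure in codimension $2$}

We now finish the proof of Theorem \ref{t:A}$(ii)$. Let $m\ge3$ and $k=2$; the case $k=1$ reduces to this one on replacing $\M$ by $\M\times\mathbb S^1$. Work in a small coordinate ball $U\Subset\Omega$ and identify the normal bundle with $\C$. Then $\nabla=d+i\sum_jA_jdx^j$ with real $A_j\in C^1$.

The regular set in $U$ is connected. Keeping one copy of each distinct value there defines a summand of $N$. This summand and its complement are $W^{1,2}$ in $U$, because $\Ha^{m-1}(\sing(N))=0$. By (P2) the summand is a Jacobi field. By continuity it has the same support as $N$ at every point, and so the same singular set. We may therefore assume that the values $u_1,\dots,u_Q$ of $N$ are distinct exactly on the regular set, that $N$ is balanced, and that $Q\ge2$ and $|N|\le1/4$. Put
\[
h=-\sum_{i\ne j}\log|u_i-u_j|\ge1,\qquad P(z)=\prod_i(z-u_i).
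\]

\subsection{An average of competitors}

Let $\sigma\in\C$ with $0<Q|\sigma|\le1$. The roots of $\tau P-\sigma P'$ have average $\sigma/\tau$. Let $w(\tau)$ be the balanced $Q$-point obtained by subtracting this average.

\begin{lemma}\label{l:avg}
Let dots denote derivatives along a curve of data $(u,\sigma)$ as above, with $u_i$ distinct, and let $\Theta=\sum_{i\ne j}(\dot u_i-\dot u_j)/(u_i-u_j)$. Then, as $L\to\infty$,
\[
\frac1{2\pi}\int_{1<|\tau|<L}\big(|\dot w|^2-|\dot u|^2\big)\,d^2\tau\le h|\dot\sigma|^2-\re(\sigma\overline{\dot\sigma}\,\Theta)+C_Q(|\dot u|^2+|\dot\sigma|^2)+o(1),
\]
uniformly while $h$, $\dot u$ and $\dot\sigma$ stay bounded.
\end{lemma}

\begin{proof}
Let $R=P'/P$, $g=\sum_i\dot u_i/(z-u_i)$ and $f=\dot\sigma R-\sigma g'$. The roots solve $\sigma R(z)=\tau$, so they move with velocity $-f/(\sigma R')$. Changing variables from $\tau$ to $z$,
\begin{equation}\label{e:area}
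\int_{1<|\tau|<L}|\dot w|^2=\int_{1<|\sigma R|<L}|f|^2-2\pi Q|\dot\sigma|^2\log L .
\end{equation}
Put $\eps=|\sigma|/L$, $D=\{|z|<2,\ |R|<1/\eps\}$ and $D'=\{2^QQ|\sigma|<|P|<1\}$. On $D'$ all $|z-u_i|$ exceed $Q|\sigma|$. Hence $D'\subset D$, and the domain of integration on the right of \eqref{e:area} lies in $D\setminus D'$.

Near $u_i$ use the coordinate $\zeta=1/R$, in which the hole of $D$ is $\{|\zeta|\le\eps\}$. There we have Laurent expansions
\[
g=\frac{\dot u_i}\zeta+\sum_{j\ne i}\frac{\dot u_j-\dot u_i}{u_i-u_j}+O(\zeta),\qquad R\,dz=(1+O(\zeta))\frac{d\zeta}\zeta .
\]
Stokes' theorem, applied to $g\,d\bar g$ and $g\,\overline{R\,dz}$, gives
\[
\int_D|g'|^2=\pi\eps^{-2}|\dot u|^2+O(|\dot u|^2)+o(1),\qquad \int_Dg'\overline R=\pi\Theta+O(|\dot u|)+o(1),
\]
where the $O$-terms come from $|z|=2$. Since $\int_{|z|<2}(z-u_i)^{-1}(\bar z-\bar u_j)^{-1}=-2\pi\log|u_i-u_j|+O(1)$ for $i\ne j$, we also have
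\[
\int_D|R|^2=2\pi Q\log(1/\eps)+2\pi h+O(1).
\]
Finally, $|R|=|\nabla\log|P||$ has integral $2\pi Q$ over each level curve of $|P|$, and $\int_{D'}|Rg'|\le C|\dot u|/|\sigma|$. By the coarea formula,
\[
\int_{D'}|f|^2\ge2\pi Q|\dot\sigma|^2\log(1/|\sigma|)-C(|\dot u|^2+|\dot\sigma|^2).
\]
Insert these four estimates in \eqref{e:area} and subtract $\pi(L^2-1)|\dot u|^2$.
\end{proof}

\begin{proposition}[Hardy inequality]
After a constant is added to $h$, every Lipschitz function $\xi$ with compact support in $U$ and $\xi^2\le h$ satisfies
\begin{equation}\label{e:hardy}
\frac14\int\xi^2|\nabla\log h|^2\le\int|\nabla\xi|^2+C\int_{\spt\xi}\big(1+\xi^2+|\nabla N|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma$ be a $C^2$ section with $Q|\sigma|\le1$, compactly supported in the regular part of $U$. Define $w(\tau)$ at each point as above. It equals $N$ where $\sigma=0$. On a coordinate line, Sard's theorem for the $C^2$ map $(s,z)\mapsto\sigma R$ shows that for almost every $\tau$ all roots are simple. The construction commutes with rotations of $\C$, so Lemma \ref{l:avg} applies to covariant derivatives. In particular, $w(\tau)$ is a $W^{1,2}$ competitor for almost every $\tau$.

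Write $\mathcal V(z)=c|z|^2+\re(c'z^2)$. The function $\sum_iw_i^2$ is a polynomial in $1/\tau$, so its mean over each circle $|\tau|=\mathrm{const}$ is $\sum_iu_i^2$. The function $|w|^2$ is subharmonic in $1/\tau$. Applying Lemma \ref{l:avg} to the curve $e^s(u,\sigma)$, for which $\dot w=w$, we get
\[
0\le\int_{1<|\tau|<L}(|w|^2-|u|^2)\le C(1+h|\sigma|^2)+o(1).
\]
Now integrate $\Jac(w(\tau),U)\ge\Jac(N,U)$ in $\tau$ and let $L\to\infty$:
\[
0\le\int(h+C)|\nabla\sigma|^2-\re(\sigma\overline{\nabla\sigma}\cdot\Theta)+C\int_{\spt\sigma}\big(1+h|\sigma|^2+|\nabla N|^2\big).
\]
Here $\Theta$ is a complex $1$-form with $\re\Theta=-dh$. By approximation, $\sigma$ may be Lipschitz.

To remove the imaginary part of $\Theta$, take $T>2\max_j\sup|A_j|$ and consider the $2m$ sections
\[
\omega=(2m)^{-1/2}(1\pm A_j/T)^{1/2}e^{\mp imTx^j}.
\]
They satisfy $\sum|\omega|^2=1$ and $\sum\bar\omega\nabla\omega=0$. Sum the inequality over $\sigma=\varphi\omega/Q$, with $\varphi$ real and $|\varphi|\le1$, and rename $h+C$ as $h$. This gives
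\[
0\le\int h|\nabla\varphi|^2+\varphi\nabla\varphi\cdot\nabla h+C\int_{\spt\varphi}\big(1+h\varphi^2+|\nabla N|^2\big),
\]
which is \eqref{e:hardy} for $\xi=\varphi\sqrt h$. By Theorem \ref{t:A}$(i)$, $\sing(N)$ has $\sigma$-finite $\Ha^{m-2}$ measure, and hence zero capacity. Cutting off near it and using Fatou's lemma removes the restriction on the support.
\end{proof}

\subsection{The measure estimate}

Below, $\eta$ is a smooth cutoff function in $U$, and $h_s=\min\{h,s\}$, which is locally Lipschitz. Taking $\xi=\eta$ and using (P4) gives $\int_{B_r}|\nabla\log h|^2\le Cr^{m-2}$ locally. By the John--Nirenberg inequality, $h^{2p}\in L^1_{loc}$ for some $p>0$. If this holds for some $p<1/2$, we take $\xi=\eta h_s^p$. Since $p^2<1/4$, the gradient term can be absorbed, and $h^p\in W^{1,2}_{loc}$. Finitely many applications of the Sobolev inequality now give $h\in L^1_{loc}$.

Next take $\xi=\eta\sqrt{h_s}$. The terms containing $|\nabla h|^2$ on $\{h<s\}$ cancel, and we obtain
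\[
\frac s4\int_{\{h>s\}}\eta^2|\nabla\log h|^2\le\int h_s\big(|\nabla\eta|^2-\tfrac12\Delta\eta^2+C\eta^2\big)+C\le C .
\]
So $v=\eta\min\{1,\log_+(h/s)\}$ has $\int|\nabla v|^2\le C/s$. Let $S\subset\sing(N)$ be compact, with $\eta=1$ near $S$. By H\"older continuity, $v=1$ on $B_\rho(S)$ for $\rho=e^{-Cs}$ and $s$ large.

Let $\mu$ be a measure on $S$ with $\mu(B_r(x))\le r^{m-2}$ for all $r\le\delta$. Its mollification $\mu_\rho$ has Newtonian energy at most $C\|\mu\|s+C_{\mu,\delta}$. Hence
\[
\|\mu\|^2=\Big(\int v\,d\mu_\rho\Big)^2\le\frac Cs\big(\|\mu\|s+C_{\mu,\delta}\big).
\]
Letting $s\to\infty$ gives $\|\mu\|\le C$, independently of $\delta$. By Frostman's lemma $\Ha^{m-2}_\delta(S)\le C$ for every $\delta$, so $\Ha^{m-2}(S)<\infty$. \qed

\section{Three-valued fields: the proof of Theorem \ref{t:A}$(iii)$}\label{s:three}

We first need a weak estimate on zero sets with good dependence on the frequency.

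\begin{lemma}\label{l:cubes}
Let $N$ be a balanced nontrivial Jacobi field on a sufficiently large fixed multiple of a small coordinate cube $q$ of side $\ell$, and put $\bJ(q)=\sup_{x\in q}\bJ(x,\ell)$. There are $T\in\mathbb N$ and $c>0$, independent of $N$, such that the proportion of the $T^{mn}$ congruent subcubes of $q$ which contain a zero of $N$ is at most $\bJ(q)T^{-cn}$.
\end{lemma}

\begin{proof}
Suppose that all $T^m$ subcubes $q'$ have $\bJ(q')>\bJ(q)/2$, and that $\bJ(q)$ exceeds a large constant $J_0$. By monotonicity and the second inequality in \eqref{e:doub}, $M(z,C\ell/T)\ge e^{c\bJ(q)}|N(z)|$ for every $z\in q$. Apply this to maximum points of $|N|$ on balls about the center $x$ of $q$. Iterating, $M(x,\ell/4)\ge e^{cT\bJ(q)}M(x,\ell/8)$, which contradicts \eqref{e:doub} for large $T$. If instead $\bJ(q)\le J_0$, then doubling and (P4) give a subcube without zeros, again for large $T$.

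Set $a(q)=\bJ(q)\ge1$ if $q$ contains a zero, and $a(q)=0$ otherwise. We always have $a(q')\le a(q)$, so the mean of $a$ over the subcubes is at most $(1-T^{-m}/2)a(q)$. Now iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}$(iii)$]
Let $N$ be balanced and nontrivial on a connected $\Omega$, and let $K$ be a small coordinate cube. Let $\gap(x)$ be the least distance between two of the three values. If $\gap\equiv0$, then $\sing(N)=\sing_3(N)$ and we are done. Otherwise $\gap>0$ on the regular set, which is connected and dense. Put
\[
\Gamma(y,s)=\log\Big(10|N(y)|\big/\sup_{\B_s(y)}\gap\Big).
\]

\textit{Step 1: split balls.} Call $(y,s)$ \emph{split} if $\G(N,N(y))\le|N(y)|/100$ on $\B_{100s}(y)$. In that case $\Gamma(y,s)\ge1$, and there are two possibilities. If $\gap(y)\ge|N(y)|/10$, then $\gap\ge|N(y)|/20$ on this ball, which is thus regular. Otherwise $N$ splits on the ball into a close pair and a distant sheet. The balanced part $N'$ of the pair is a Jacobi $2$-field with $|N'|=\gap/\sqrt2$, and its zeros are the singular points of $N$ there. By \eqref{e:doub},
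\begin{equation}\label{e:pair}
\bJ_{N'}(y',8s)\le C\Gamma(y,s)\qquad\text{for }y'\in\B_{3s}(y).
\end{equation}
In both cases, using \eqref{e:doub} again in the second, $\Gamma(y',s/2)\le C\Gamma(y,s)$ for $y'\in\B_{3s}(y)$.

\textit{Step 2: growth of $\Gamma$.} For $x\in K$ let $y_r$ be a maximum point of $|N|$ on $\overline\B_r(x)$. There is an integer $n$ such that, for $r\le1/n$, the points $y_r$ and $y_{r/2}$ are joined by a chain of at most $n^2$ points $y$, with steps at most $r/n$ and all $(y,r/n)$ split. Otherwise, blow up a sequence of counterexamples with $n\to\infty$. By doubling and (P6), the limits of the two points are not zeros of the limiting Dirichlet minimizer. By (P3) they are joined by a polygonal path without zeros, and this path provides chains for large $n$.

Step 1 now gives $\Gamma(y_{r/2},r/2n)\le C\Gamma(y_r,r/n)$. These quantities are bounded for $1/2n\le r\le1/n$. By iteration there is $A<\infty$ with
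\[
\Gamma(x,r)\le\Gamma(y_{r/2},r/2n)\le Cr^{-A}\qquad(x\in K).
\]

\textit{Step 3: counting.} By doubling and (P4), each small subcube of $K$ of side $s\ge Cr$ contains a cube of side $cs$ on which all $(x,r)$ are split. Divide $K$ into cubes whose side is a small multiple of $r$. By this porosity, those which contain a point with $(x,r)$ not split have total volume at most $Cr^c$. Each of the others is regular or is covered by \eqref{e:pair} and Lemma \ref{l:cubes}. Therefore
\[
\Ha^m(\B_\rho(\sing(N)\cap K))\le Cr^c+Cr^{-A}(\rho/r)^c\qquad(\rho\le r).
\]
Take for $r$ a small positive power of $\rho$.
\end{proof}

\section{Tools for the examples}\label{s:tools}

We work in $\R^3$, with standard basis $e_1,e_2,e_3$, and write
\begin{gather*}
G(y)=|y|^{-1},\qquad v=(1,1,1),\qquad v'=(1,-1,0),\\
\psi_0=\tfrac12(y_1^2-y_2^2),\qquad\psi_t=t^{-2}e^{ty_3}(\cos ty_2-\cos ty_1)=\psi_0+O(t).
\end{gather*}
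Each $\psi_t$ is harmonic and has vanishing gradient on the $y_3$-axis.

\subsection{A criterion for minimality}

\begin{lemma}\label{l:cal}
Let $b\in C_c^\infty(B_1,\R^3)$, $m,k\ge3$ and $\T=\R/4\Z$. There is a smooth metric on $\T^m\times\T^k$, tending to the flat one as $b\to0$ in $C^\infty$, for which $\T^m\times\{0\}$ is flat and totally geodesic and the following holds. If $N\in W^{1,2}(B_{2\rho},\mathcal A_Q(\R^3))$, $\rho<1/2$, and
\begin{equation}\label{e:sys}
\di N^\ell+b\cdot N^\ell=0,\qquad\curl N^\ell=0\qquad\text{a.e., for all }\ell,
\end{equation}
then the trivial extension of $N$ is a Jacobi $Q$-field in $B_\rho\times\T^{m-3}$. Away from $\spt b$, classical Jacobi fields are harmonic.
\end{lemma}

\begin{proof}
For $Q$-valued $W^{1,2}$ maps $u$ we have, in the sense of distributions,
\begin{equation}\label{e:null}
|\di u|^2+|\curl u|^2-|Du|^2=\di\sum_\ell\big(u^\ell\di u^\ell-Du^\ell\,u^\ell\big).
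\end{equation}
For Lipschitz maps this is Stokes' theorem on the graph \cite[Theorem 2.1]{DLS2}, and Lipschitz approximation gives the general case; see \cite[Section 2.2]{LPZ}. Let $A_i$ and $S_i$ be the antisymmetric and symmetric parts of $u\mapsto(b\cdot u)e_i$, and put $V=b\otimes b-\sum_i(A_i^TA_i+\partial_iS_i)$. By \eqref{e:null}, the densities
\[
|\di u+b\cdot u|^2+|\curl u|^2\qquad\text{and}\qquad\sum_i|\partial_iu+A_iu|^2+\langle Vu,u\rangle
\]
differ by the divergence of a local expression in $u$. Extending competitors by $N$, we see that $N$ minimizes the integral of the second density over $B_\rho$. Extend $A_i$ and $V$ trivially to the additional variables and components. Minimality persists, by slicing and projecting competitors.

Near $y=0$ take the metric
\[
\big(1+\tfrac1m\langle V(x)y,y\rangle\big)|dx|^2+\Big|dy+\sum_iA_i(x)y\,dx^i\Big|^2,
\]
and interpolate it with the flat one. The zero section is fixed by the isometry $y\mapsto-y$, so it is totally geodesic. Expanding the area of the graph of $tu$ in $t$ shows that the second variation is the integral of the second density. Comparing Euler--Lagrange operators identifies the normal connection as $d+\sum_iA_idx^i$, and $\mathcal V(u)$ as $\langle Vu,u\rangle$.
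\end{proof}

If $\Delta\Phi+b\cdot\nabla\Phi=0$, then $\nabla\Phi$ solves \eqref{e:sys}. The freedom to choose $b$ lets us glue three potentials at once.

\begin{lemma}[Gluing]\label{l:glue}
There are $\eps_0,C_j>0$ with the following property. Let $\Phi^*$ be one of
\[
(\psi_0,G,v\cdot y),\qquad(\psi_0,G,\partial_vG),\qquad(\psi_0,v\cdot y,v'\cdot y).
\]
Let $\Phi^{in},\Phi^{out}$ be triples of harmonic functions on $\{1/2<|y|<3\}$ whose gradients are, componentwise, within $\eps_0$ of those of $\Phi^*$ and within $\eps\le\eps_0$ of each other. Then there are smooth $\Phi$ and $b$ with $\Delta\Phi+D\Phi\,b=0$, $\spt b\subset\{1<|y|<2\}$ and $\|b\|_{C^j}\le C_j\eps$ for all $j$, such that $D\Phi=D\Phi^{in}$ for $|y|\le1$ and $D\Phi=D\Phi^{out}$ for $|y|\ge2$.
\end{lemma}

\begin{proof}
Up to a nonvanishing factor, $\det D\Phi^*$ is the nondegenerate form $2y_1y_2-y_1y_3-y_2y_3$ in the first two cases, and $y_1-y_2$ in the third. So $0$ is a regular value on the shell.

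Adjust additive constants and interpolate by a radial cutoff to get $\tilde\Phi$, with $\Delta\tilde\Phi=O(\eps)$ in every $C^j$. For small $\eps_0$, the function $\varrho=\det D\tilde\Phi$ satisfies $\varrho^2+|\nabla\varrho|^2\ge c$ on $1\le|y|\le2$. Put
\[
\Phi=\tilde\Phi-\frac{\varrho^2\,\Delta\tilde\Phi}{2(\varrho^2+|\nabla\varrho|^2)} .
\]
The product rule gives $\Delta\Phi=\varrho f$ and $\det D\Phi=\varrho(1+g)$, where $f,g$ are supported in $\spt\Delta\tilde\Phi$ and are $O(\eps)$ in every $C^j$. Take $b=-(1+g)^{-1}\operatorname{adj}(D\Phi)f$.
\end{proof}

The conclusion is unaffected if the potentials are permuted or multiplied by nonzero constants.

\subsection{Necks}

A \emph{neck} is a function $\Xi=\tilde\psi+G*\mu$, where $\tilde\psi$ is harmonic and $\mu$ is a measure of one sign supported in a plane section of $B_{1/3}$, such that $\pt{\nabla\Xi}+\pt{-\nabla\Xi}\in W^{1,2}(B_3)$.

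\begin{lemma}\label{l:neck}
Let $t\ge0$ be small.
\begin{itemize}
\item[$(a)$] For small $q\ne0$ there is a neck with $\mu(\R^3)=q$, $\spt\mu\subset B_{C|q|^{1/6}}$ and $|\nabla(\tilde\psi-\psi_t)|\le C|q|^{1/3}$ on $B_3$.
\item[$(b)$] For small $\eps>0$ there is a neck with $|\nabla(\tilde\psi-\psi_t)|+|G*\mu|\le C\eps$ on $B_3$, such that the boundary of $\spt\mu$ in its plane has length at least $c/|\log\eps|$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<s\le\eps/16$ put $\tilde\psi=\psi_t+\eps(y_3^2-y_2^2)-s$ and $\Pi=\{y_2=0\}$. On $\Pi\cap B_3$ we have $y_1^2/4\le\psi_t\le y_1^2$. Solve the thin obstacle problem in $\R^3$, with zero limit at infinity, for the obstacle $-\tilde\psi|_\Pi$ cut off between $B_2$ and $B_3$. The solution is even in $y_2$ and depends continuously on $s$ in the uniform norm. It has the form $G*\mu$, with $\mu\ge0$ supported in the contact set, and $0<G*\mu\le s$. Thus
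\[
\spt\mu\subset\Pi\cap\{|y_1|\le2\sqrt s,\ |y_3|\le\sqrt{s/\eps}\}.
\]
In $B_2$ the function $\Xi$ solves the Signorini problem with zero obstacle. So it is $C^1$ and $W^{2,2}_{loc}$ up to $\Pi$ from each side \cite[Chapter 9]{PSU}. Off $\spt\mu$ its two one-sided gradients are equal. On $\spt\mu$ they are opposite, because $\Xi|_\Pi$ has a minimum there and $\Xi$ is even. The two traces of $\pt{\nabla\Xi}+\pt{-\nabla\Xi}$ therefore agree, and $\Xi$ is a neck.

On the rectangle $\Pi\cap\{|y_1|\le\sqrt s/2,\ |y_3|\le\sqrt{s/\eps}/2\}$ we have $G*\mu\ge s/2$. The mean of any translate of $G$ over this rectangle is at most $C|\log\eps|\sqrt{\eps/s}$. Hence
\begin{equation}\label{e:mass}
\|\mu\|\ge c\,s\sqrt{s/\eps}\,/\,|\log\eps| .
\end{equation}
For $(a)$ with $q>0$, take $\eps=q^{1/3}$. By continuity and \eqref{e:mass} there is $s$ with $\|\mu\|=q$, and then $s\le Cq^{2/3}$. For $q<0$ use $\psi_t(y_2,y_1,y_3)=-\psi_t(y)$.

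For $(b)$ take $s=\eps/16$. Cover the boundary of $\spt\mu$ by finitely many discs, and merge them into disjoint closed discs without increasing the sum of the radii. The complement of these discs is connected, so they cover $\spt\mu$. As $G*\mu\le s$ implies $\mu(B_r(y))\le sr$, the sum of the radii is at least $\|\mu\|/s$. Now use \eqref{e:mass}.
\end{proof}

\subsection{Approximation by point charges}

The next lemma is a quantitative Runge theorem. Deducing such results from propagation of smallness by duality is a standard method; see \cite{RS}.

\begin{lemma}\label{l:runge}
Let $\Lambda$ be large and $\delta=e^{-\log^2\Lambda}$. Let $K\subset\overline B_5$ be compact, and let $\mathcal O\subset B_1$ be a set of points at distance at least $1/\Lambda$ from each other and from $K$. Let $f\in C(K)$, $\eps\ge e^{-\Lambda^{3/2}}$ and $0<A\le e^{\Lambda^{3/2}}$. Suppose that for all signed measures $\mu$ on $K$ with $\|\mu\|\le1$,
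\begin{equation}\label{e:dual}
\Big|\int f\,d\mu\Big|\le\eps+A\,t(\mu),\qquad t(\mu):=\max_{o\in\mathcal O}\sup_{B_\delta(o)}|G*\mu| .
\end{equation}
Then there is $P=\sum_jq_jG(\cdot-p_j)$, with at most $C\Lambda^9$ terms, such that $|P-f|\le3\eps$ on $K$. The $p_j$ are $\Lambda^{-14}$-separated. Each lies within $1/4\Lambda$ of some $o\in\mathcal O$ and within $2\delta$ of the line $o+\R e_3$. Moreover $JA\le|q_j|\le5JA$ for a number $1\le J\le C\Lambda^6$.
\end{lemma}

\begin{proof}
Let $D=\lceil\Lambda^2\rceil$, $n=2D+1$ and $J=n^3$. For each $o$ take the points
\[
p_j=o+\big(\delta\cos n^2t_j,\ \delta\cos nt_j,\ (8\Lambda)^{-1}\cos t_j\big),\qquad t_j=\pi j/J,\quad0\le j\le J .
\]
Their third coordinates are $c\Lambda^{-13}$-separated. If $T$ is a polynomial of degree at most $D$, then $T(o+(\delta\cos\theta_1,\delta\cos\theta_2,(8\Lambda)^{-1}\cos\theta_3))$ is a trigonometric polynomial with frequencies $|k_i|\le D$. The $J$ integers $k_1n^2+k_2n+k_3$ are distinct and smaller than $J$ in absolute value. Discrete Fourier inversion modulo $2J$ therefore gives
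\[
\sup_{B_\delta(o)}|T|\le J\max_j|T(p_j)|,\qquad\sum_j\omega_jT(p_j)=0,
\]
where $\omega_j=2(-1)^j$ for $0<j<J$ and $\omega_j=(-1)^j$ for $j=0,J$.

On $B_{1/4\Lambda}(o)$, the function $G*\mu$ differs from its Taylor polynomial of degree $D$ by at most $C\Lambda2^{-D}$. So \eqref{e:dual} yields $|\int f\,d\mu|\le2\eps+JA\sum_j|G*\mu(p_j)|$. By the Hahn--Banach theorem there are charges $|q_j|\le JA$ with $|P-f|\le2\eps$ on $K$. Finally add $2JA\omega_j$ to $q_j$. By the same Taylor estimate, this changes $P$ by less than $\eps$ on $K$.
\end{proof}

\subsection{A potential with rapidly decreasing poles}

\begin{lemma}\label{l:scaf}
Let $0<\alpha<1$ and $x_n=e_3/n$. There is a function $F=c_0+\sum_{n\ne0}|n|^{-1}c_nG(\cdot-x_n)$ such that $|c_n|e^{|n|^\alpha}\to1$ and, for large $|n|$,
\[
F=|n|^{-1}c_n\big(G(\cdot-x_n)+O(n^2)\big)\qquad\text{on }B_{1/4n^2}(x_n).
\]
\end{lemma}

\begin{proof}
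Fix $\beta\in(\alpha,1)$. Let $\kappa_n$ be the Fourier coefficients of a real even $2\pi$-periodic function, of Gevrey class less than $1/\beta$, which vanishes near $0$ and equals $1$ at $\pi$. Then $|\kappa_n|\le Ce^{-|n|^\beta}$, $\sum(-1)^n\kappa_n=1$, and $\sum\kappa_nn^l=0$ for all $l\ge0$. We claim that $U=\sum\kappa_nG(\cdot-ne_3)$ satisfies
\[
|U(x)|\le Ce^{-c|x|^\beta}\qquad\text{if }\dist(x,\Z e_3)\ge1/2 .
\]
Let $R=|x|$ be large and $L=\lfloor\frac\beta2(R/2)^\beta\rfloor$. The sum is unchanged if we subtract from $G(x-ne_3)$ the Legendre sum $\sum_{l<L}P_l(x_3/R)n^lR^{-l-1}$. For $|n|\le R/2$ the difference is at most $2^{-L}$. For $|n|>R/2$ the Legendre sum is at most $L(2|n|/R)^L\le Le^{|n|^\beta/2}$. This proves the claim.

Let $a_j=(-1)^je^{-|j|^\alpha}$ and $F^*=\sum_ja_jU(\cdot-je_3)=\sum_nc_nG(\cdot-ne_3)$, where $c=a*\kappa$. We have $|a_{n-j}/a_n|\le e^{|j|^\alpha}$, and $a_{n-j}/a_n\to(-1)^j$ as $|n|\to\infty$. Hence $c_n/a_n\to1$, and $|F^*|\le C|a_n|$ on $\partial B_{1/2}(ne_3)$. By the maximum principle, $F^*=c_n(G(\cdot-ne_3)+O(1))$ in that ball. Take for $F$ the Kelvin transform $|x|^{-1}F^*(x/|x|^2)$.
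\end{proof}

\section{The examples: the proof of Theorem \ref{t:B}}\label{s:ex}

Let $Q\in\{3,4\}$. A \emph{configuration} consists of a smooth vector field $b$ and potentials $\Phi_1,\dots,\Phi_{Q-1}$ solving $\Delta\Phi_i+b\cdot\nabla\Phi_i=0$ outside a closed null set. With $\Phi_Q=0$ and $\bar\Phi=Q^{-1}\sum\Phi_i$, the map
\[
N=\sum_{i=1}^Q\pt{\nabla\Phi_i-\nabla\bar\Phi}
\]
solves \eqref{e:sys}. When $Q=3$ and Lemma \ref{l:glue} calls for a third potential, we supply the required linear function and discard it afterwards.

\subsection{Two surgeries}

Fix a small $\tau>0$, such that Lemma \ref{l:neck} holds and $|\nabla(\psi_t-\psi_0)|<\eps_0/2$ on $B_3$ for $t\le\tau$. Consider a ball of radius $3d$ on which $b=0$, with rescaled orthonormal coordinates $y\in B_3$. In our applications $d\to0$, and a quantity is \emph{negligible} if it is $O(d^n)$ for every $n$. For $\Phi/a-f$ harmonic in $B_3$, write $\Phi\sim af$ if its gradient is smaller than $\eps_0/2$, and $\Phi\approx af$ if its gradient is negligible. Always $t\le\tau$.

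\textit{(A) Removing a pole.} Suppose that $\Phi_i\approx a\psi_t$, $\Phi_j\sim qG$, the remaining potential is $\sim a'v\cdot y$, and $q/a$ is negligible. Take the neck of Lemma \ref{l:neck}$(a)$ with total mass $-2q/a$, and put
\[
\Phi_j^{in}=\Phi_j-qG-\tfrac a2G*\mu,\qquad\Phi_i^{in}=\Phi_j^{in}+a\Xi .
\]
Leave the remaining inner potential unchanged. After division by $a,q,a'$, the inner and outer gradients differ negligibly on the shell, so we can glue them by Lemma \ref{l:glue}. In $B_1$ the sum $\Phi_i+\Phi_j$ is smooth and $\Phi_i-\Phi_j=a\Xi$. Hence $N\in W^{1,2}$ on the ball.

\textit{(B) Creating branch points.} Suppose that $\Phi_{Q-1}\approx a\psi_t$ and $\Phi_1\sim a_1v\cdot y$. If $Q=4$, suppose also that $\Phi_2\sim a_2v'\cdot y$. Assume $|a|\le|a_i|$. Take the neck of Lemma \ref{l:neck}$(b)$ with $\eps=e^{-\log^2d}$, and glue in
\[
\Phi_{Q-1}^{in}=a\Xi,\qquad\Phi_i^{in}=\Phi_i+\tfrac a2G*\mu\quad(i<Q-1).
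\]
In $B_1$, subtracting $a\Xi/2$ from all $Q$ potentials leaves $\pm a\Xi/2$ and smooth functions. So again $N\in W^{1,2}$.

On no small ball about a boundary point of the planar set $\spt\mu$ is $N$ a sum of analytic maps. Otherwise, since the ball minus $\spt\mu$ is connected, each $\nabla\Phi_i-\nabla\bar\Phi$ would agree there with one of these maps. Then $\nabla\Xi$ would extend analytically, forcing $\mu=0$ on the ball. The same argument works after zero sheets are added. As $b=0$ nearby, these points are branch points. In the original scale they have length at least $cd/\log^2d$.

In both surgeries every $C^j$ norm of $b$ is negligible, also in the original scale.

\subsection{The building block}

\begin{proposition}\label{p:block}
Let $\lambda$ be large, let $h$ be harmonic on $B_5$ with $|h|$ below a fixed small constant, and let
\[
0<|\eta|\le|\eta'|\le\lambda^5|\eta|,\qquad|\eta'|\le e^{-\lambda\log^3\lambda}.
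\]
There is a configuration on $B_4$ with $N\in W^{1,2}$ and $\|b\|_{C^j}\le C_{j,n}\lambda^{-n}$ for all $j,n$. For $|x|\ge2$ it has $b=0$, and its potentials are the first $Q-1$ of
\[
\psi_0,\qquad\eta(G+h),\qquad\eta'\partial_v(G+h).
\]
If $Q=3$, its branch points have length at least $c\lambda^2/\log^2\lambda$ and are $C/\lambda$-dense in a ball of radius $c$. If $Q=4$, they are $Ce^{-\lambda^{1/4}}$-dense in a ball of radius $c/\lambda$.
\end{proposition}

\begin{proof}
Let $B'=B_\tau(e_1/4)$, $B^2=B_\tau(e_3/4)$ and $B^3=B_\tau(-e_3/4)$. Choose orthonormal coordinates $x'$ centered at $e_1/4$ in which the direction $e_1$ is parallel to $(1,1,1)$. Up to a relative error $O(\tau)$, this is the direction of $\nabla\psi_0$ on $B'$. Consider the harmonic function
\[
\Psi_\lambda=e^{\lambda(1+x_3')}(\cos\lambda x_2'-\cos\lambda x_1').
\]
Rescaled by $d$ about a point of $B'$ with $x_1',x_2'\in2\pi\Z/\lambda$, it becomes $a\psi_{\lambda d}$ with $a\ge(\lambda d)^2$. Put $\Phi_1=\psi_0$.

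\textit{Step 1: charges near the axis.} Let $K=\{2/5\le|x|\le4\}\cup\overline{B'}\cup\overline{B^3}$ and $\mathcal O=\{e_3/4\}$. Take $f\in C^\infty(\R^3)$ equal to $G$, $\Psi_\lambda-h$ and $v\cdot x-h$ on fixed neighborhoods of $\{|x|\ge2/5\}$, $\overline{B'}$ and $\overline{B^3}$, respectively, with $|\Delta f|\le e^{3\lambda}$. For $\mu$ as in \eqref{e:dual},
\begin{equation}\label{e:green}
\int f\,d\mu=-\frac1{4\pi}\int(G*\mu)\,\Delta f .
\end{equation}
The function $G*\mu$ is harmonic and locally uniformly bounded in the connected set $B_{2/5}\setminus K$, and $\Delta f$ is supported in a fixed compact subset. Apply the three spheres inequality with inner radius $\delta=e^{-\log^2\lambda}$, and then along a fixed chain of balls. This bounds \eqref{e:green} by $Ce^{3\lambda}t(\mu)^\vartheta$, with $\vartheta=c/\log^2\lambda$. Since $t^\vartheta\le s+s^{-1/\vartheta}t$ for $0<s\le1$, condition \eqref{e:dual} holds with $\Lambda=\lambda$, $\eps=e^{-2\lambda}$ and $A=e^{C\lambda\log^2\lambda}$. Let $P_2$ be given by Lemma \ref{l:runge}, and put $\Phi_2=\eta(P_2+h)$.

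If $Q=4$, we obtain in the same way $P_3$, with poles near $-e_3/4$, such that $U_3=P_3+\partial_vh$ is within $e^{-\lambda}$ of $\partial_v(G+h)$ on $\{2/5\le|x|\le4\}$, of $v\cdot x$ on $B^2$, and of $0$ on $B'$.

\textit{Step 2: a lattice of charges, for $Q=4$ only.} Let $\Lambda=e^{\lambda^{1/4}}$, so that now $\delta=e^{-\sqrt\lambda}$, and use the coordinates $x'$. Let $B''$ be the ball of radius $\tau/\lambda$ about $\frac\pi{2\lambda}(1,1,0)$. There $\nabla\Psi_\lambda=\lambda e^\lambda(v'+O(\tau))$. Take
\[
K=\overline{B''}\cup(\overline B_4\setminus B'),\qquad\mathcal O=\tfrac{2\pi}\lambda\Z^3\cap\{|x'|\le0.9\tau\},\qquad f=\chi\,(e^{-3\Lambda}\Psi_\Lambda-U_3),
\]
where the cutoff $\chi$ passes from $1$ to $0$ in $\tau/3\le|x'|\le2\tau/3$. Then $\Delta f$ is supported in this annulus, and $|\Delta f|\le Ce^{-\lambda}$.

Let $M_j$ be the supremum of $|G*\mu|$ on $\{0.1\tau+30j/\lambda\le|x'|\le0.9\tau-30j/\lambda\}$, so that $M_0\le C$. Apply the three spheres inequality about lattice points, with radii $\delta$, $12/\lambda$ and $24/\lambda$. It gives $M_{j+1}\le Ct^\vartheta M_j^{1-\vartheta}$, where $t=t(\mu)$ and $\vartheta$ is comparable to $\lambda^{-1/2}$. After $c\lambda$ iterations,
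\[
|G*\mu|\le e^{C\sqrt\lambda}\,t^{1-\kappa}\quad\text{on }\spt\Delta f,\qquad\kappa=(1-\vartheta)^{c\lambda}\le\Lambda^{-2}.
\]
Distinguishing whether $t\le e^{-6\Lambda}$, we get $t^{1-\kappa}\le e^{-5\Lambda}+2t$. So \eqref{e:dual} holds with $\eps=e^{-5\Lambda}$ and $A=e^{-\lambda/2}$. Let $P$ be given by Lemma \ref{l:runge}, and put $\Phi_3=\eta'(U_3+P)$. The new charges are at most $e^{-\lambda/3}$. We have $|P|\le e^{-4\Lambda}$ on $\overline B_4\setminus B'$, and
\begin{equation}\label{e:wave2}
\Phi_3=\eta'e^{-3\Lambda}\big(\Psi_\Lambda+O(e^{-\Lambda})\big)\quad\text{on }B''.
\end{equation}

\textit{Step 3: gluing and removal of the poles.} On $1/2<|x|<3$, the normalized potentials and their gradients differ from the prescribed ones by $O(e^{-\lambda})$. Glue them by Lemma \ref{l:glue}.

At each pole of Step 1, apply (A) with $d=\lambda^{-20}$ and $i=1$. The pole is at negligible distance from the axis, so $\Phi_1\approx d^2\psi_0$. The charges are comparable, so the other poles change the normalized gradient of $G$ by at most $Cd^2\lambda^9\lambda^{28}\to0$. The contribution of $h$ is smaller still. The remaining potential is $\sim a'v\cdot y$ by construction. Finally, $|q/a|\le|\eta'|e^{C\lambda\log^2\lambda}$ is negligible.

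At each pole of Step 2, apply (A) in the coordinates $x'$, with $d=\Lambda^{-20}$, $i=2$ and $j=3$. Now $\delta$ and $e^{-\lambda/3}$ are negligible. Hence $\Phi_2\approx a\psi_{\lambda d}$ with $|a|\ge|\eta|d^2$, and $q/a$ is negligible. The pole dominates the others as before, and it dominates $U_3=O(e^{-\lambda})$. Also $\Phi_1\sim a'v\cdot y$, provided $\tau$ was chosen small.

\textit{Step 4: branch points.} If $Q=3$, apply (B) with $d=\tau/\lambda$ at each point of $\frac{2\pi}\lambda\Z^3$ in $\frac12B'$. There are at least $c\lambda^3$ such points, and each contributes length at least $c/(\lambda\log^2\lambda)$. If $Q=4$, apply (B) with $d=\tau/\Lambda$ at each point of $\frac{2\pi}\Lambda\Z^3$ in $\frac12B''$. Its hypotheses hold by \eqref{e:wave2} and the choice of $B''$.

All these modifications take place in disjoint sets, so the bounds on $b$ follow.
\end{proof}

\subsection{Conclusion}

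\begin{proof}[Proof of Theorem \ref{t:B}]
Fix $1/2<\gamma<\alpha<1$ and take $F$ from Lemma \ref{l:scaf}. Start with $b=0$ and the first $Q-1$ of the potentials $\psi_0$, $F$, $\partial_vF$. Let $s_n=\tau'n^{-2}$, with $\tau'$ small. Rescale $B_{5s_n}(x_n)$ to $B_5$ and divide the potentials by $s_n^2$. They take the form in Proposition \ref{p:block}, with
\[
|h|\le C\tau',\qquad\eta=c_n/(|n|s_n^3),\qquad\eta'=\eta/s_n .
\]
The hypotheses hold with $\lambda_n=|n|^\gamma$ for $|n|\ge n_0$. Insert the corresponding block in each such ball. Since $\|b\|_{C^j}$ on the $n$-th ball decays faster than any power of $|n|$, the resulting $b$ is smooth on $\R^3$. It tends to $0$ in $C^\infty$ as $n_0\to\infty$.

The map $N$ solves \eqref{e:sys} and is $W^{1,2}_{loc}$ on $\{0<|x|<1/(n_0-\frac23)\}$. Outside the blocks it is bounded there, because $\sum|c_n|s_n^{-3}<\infty$. Let $\chi_n$ be a radial cutoff supported in $\{1/(n+\frac23)<|x|<1/(n_0-\frac23)\}$ and equal to $1$ on $\{1/(n+\frac13)\le|x|\le1/(n_0-\frac13)\}$. Its gradient is supported outside the blocks, and we can arrange $\int|\nabla\chi_n|^2\le C$. By \eqref{e:null} and \eqref{e:sys},
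\[
\int|D(\chi_nN)|^2\le C+2\|b\|_\infty^2\int|\chi_nN|^2 .
\]
The Poincar\'e inequality absorbs the last term. Letting $n\to\infty$, we find $N\in W^{1,2}(B_{1/n_0})$. By Lemma \ref{l:cal}, $N$ is a Jacobi field in $\Omega=B_{1/2n_0}\times\T^{m-3}$. The same is true after adding any number of zero sheets, which gives the larger values of $Q$. Let $K=\overline B_{1/4n_0}\times\T^{m-3}$.

For the three-valued construction,
\[
\Ha^{m-2}(\br(N)\cap K)\ge c\sum_{n>5n_0}\frac{s_n\lambda_n^2}{\log^2\lambda_n}\ge c\sum_{n>5n_0}\frac{n^{2\gamma-2}}{\log^2n}=\infty .
\]
Moreover, the $\rho$-neighborhood of the branch set contains a ball of radius $cs_n$ in every block with $n\ge C\rho^{-1/(2+\gamma)}$. Its volume is thus at least $c\rho^{5/(2+\gamma)}$. So the lower Minkowski dimension is at least $m-5/(2+\gamma)$, which tends to $m-2+\frac13$ as $\gamma\to1$. This proves $(i)$.

For the four-valued construction, take $n$ to be the least integer above $C|\log\rho|^{4/\gamma}$. The $\rho$-neighborhood of the branch set contains a ball of radius $cs_n/\lambda_n\ge cn^{-3}$ in the $n$-th block. This proves $(ii)$.
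\end{proof}

\end{document}
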